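\documentclass[aip,jcp,preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathbf{M}}

\begin{document}

\title{Laplacian spectra of treelike polymer networks grown by branching:\\ A universal low-frequency law and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slow dynamics of a polymer network is governed by its small Laplacian eigenvalues, which are usually accessible only for highly symmetric architectures. In this paper we determine their distribution for treelike networks grown by a general branching rule. The class contains the recursive small-world networks of Liu and Zhang, dendrons, random recursive trees, preferential attachment trees and random hyperbranched polymers. For a network of $N$ nodes we prove that, almost surely, the fraction of eigenvalues below $\lambda$ is asymptotic to $\lambda/H$ throughout the range $1/N\ll\lambda\ll1$, where $H$ is an explicit entropy of the growth rule. If growth proceeds in discrete steps, $1/H$ is replaced by a log-periodic function whose mean is exactly $1/H$. We also prove that each of the lowest eigenvalues, multiplied by $N$, converges almost surely. As applications, we obtain the asymptotic forms, with their amplitudes, of the trapping time, the monomer displacement, the storage and loss moduli, and the fluorescence depolarization.
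\end{abstract}

\maketitle

\section{Introduction}

How the architecture of a macromolecule determines its motion is a basic question of polymer physics. For generalized Gaussian structures (GGS), energy transfer and random walks, much of the answer lies in the eigenvalues of the Laplacian matrix~\cite{GuBl05}. The small eigenvalues control the behavior at long times. If the fraction of eigenvalues below $\lambda$ scales as $\lambda^{d_s/2}$, then $d_s$ is called the spectral dimension.

Exact spectra are known for several regular structures, including Sierpinski gaskets~\cite{CoKa92}, Vicsek fractals~\cite{JaWuCo92} and dendrimers~\cite{CaCh97}. Liu and Zhang~\cite{LiZh13} gave a recursion for the spectrum of the small-world trees $U_g$ (see also Ref.~\onlinecite{ZhQi09}) and read the relaxation behavior from plots for finite networks. Later work treated semiflexible networks~\cite{QiDoZh14} and comb-of-comb networks, for which $d_s=2$ was deduced from the recursion~\cite{LiLi16}. All these solutions depend on exact self-similarity. For randomly grown trees, limiting spectral distributions are known to exist~\cite{BhEvSe12}, and eigenvalue multiplicities obey central limit theorems~\cite{DaWa24}. The value $d_s=2$ has been reported for the Barab\'asi--Albert tree in a renormalization group study~\cite{Po25}. However, we know of no proof of this value for such trees, and of no determination of the amplitude.

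In this paper we solve the low-frequency problem for all trees grown by a branching rule that satisfies two mild moment conditions. Let $\rho_g(\lambda)$ be the number of eigenvalues in $(0,\lambda]$ divided by the network size $N_g$. We prove that, almost surely,
\begin{equation}\label{intro}
\rho_g(\lambda)\sim\frac{\lambda}{H},\qquad \frac1{N_g}\ll\lambda\ll1,
\end{equation}
with a log-periodic modulation when growth is in discrete steps. The constant $H$ is explicit. For example, $H=1$ for the random recursive tree and $H=2$ for the Barab\'asi--Albert tree. We also find the limits of the individual eigenvalues of order $1/N_g$. The use of renewal theory to count eigenvalues is due to Kigami and Lapidus~\cite{KiLa93}, and its branching-process form to Hambly~\cite{Ha00}. For fractals it generally leaves the amplitude as an unevaluated integral. Here a sum rule, valid for every tree, evaluates that integral.

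In the second part we apply these results to the three dynamical processes of Ref.~\onlinecite{LiZh13}. For $U_g$ we confirm the linear law observed there for the storage modulus. We show that the monomer displacement is asymptotically logarithmic rather than a power law. We also show that the depolarization, for which no scaling was observed, decays as $1/t$ times a log-periodic function.

\section{Network construction and properties}

We first define the networks, then give examples, and finally collect the growth properties that will be needed.

\subsection{Construction method}

The networks are the family trees of Crump--Mode--Jagers branching processes~\cite{Ne81,HoJa17}. A root $o$ is born at time $0$. It acquires new neighbors, its children, at ages $0<S_1\le S_2\le\cdots$. This list may be random, and finite or infinite. Every other node reproduces according to an independent copy of the list. Let $S_u$ be the birth time of node $u$ and $|u|$ its distance from the root. The network $\T_g$ consists of the $N_g$ nodes with $S_u\le g$.

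Put $m(\theta)=\E\sum_i e^{-\theta S_i}$, where $i$ always runs over the children of the root. We make two assumptions.
\begin{itemize}
\item[(A1)] There are $0<\theta<\alpha$ with $m(\alpha)=1$ and $m(\theta)<\infty$.
\item[(A2)] For some $p\in(1,2]$, the variable $B=\sum_i e^{-\alpha S_i}$ satisfies $\E B^p<\infty$.
\end{itemize}
We give node $u$ the weight $V_u=e^{-\alpha S_u}$ and define the entropy of the rule by
\begin{equation}\label{H}
H=-\E\sum_iV_i\ln V_i=\alpha\beta,\qquad \beta=-m'(\alpha)\in(0,\infty).
\end{equation}
Independence gives $\E\sum_{|u|=j}V_u^p=m(p\alpha)^j$, with $m(p\alpha)<1$. In particular, every $\T_g$ is almost surely finite.

The rule is called \emph{lattice} if all ages are almost surely multiples of one fixed number. We then take the largest such number as the unit of time, restrict all growth times to integers, and let $\ell$ be the counting measure on the integers. In the \emph{nonlattice} case, $\ell$ is Lebesgue measure. In both cases we put $\ell_0=\int_{s\ge0}e^{-\alpha s}\ell(ds)$.

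For a random quantity determined by the whole growth process, a subscript $u$ denotes the same quantity for the process rooted at $u$, with the clock restarted at $S_u$. This copy is independent of $S_u$.

\subsection{Examples}

The network $U_g$ of Ref.~\onlinecite{LiZh13} arises when every node acquires $f$ children at each age $1,2,\ldots$. A dendron arises when every node acquires $b\ge2$ children at age $1$. A Galton--Watson tree is the same with a random number of children, of mean $b>1$ and finite $p$th moment. These rules are lattice.

For nonlattice examples, let a node with $k$ children acquire the next one at rate $w_k$. Observed at the successive births, this is the tree in which each new node chooses its parent with probability proportional to $w_k$~\cite{RuToVa07}. In this case
\[
m(\theta)=\sum_{k\ge1}\prod_{j<k}\frac{w_j}{w_j+\theta},\qquad
(\E B^2)^{1/2}\le\sum_{k\ge1}\prod_{j<k}\Big(\frac{w_j}{w_j+2\alpha}\Big)^{1/2},
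\]
where the second relation is Minkowski's inequality. These formulas verify (A1) and (A2) for the nonlattice rules of Table~\ref{tab}, and also for $w_k=(k+1)^\gamma$ with $0<\gamma<1$. The rule $w_k=k+1$ gives the rooted Barab\'asi--Albert tree. The rule $w_k=b-k$ describes a hyperbranched polymer in which each new monomer joins a uniformly chosen free site.

\begin{table}[h]
\caption{Growth rules and their entropies.}\label{tab}
\begin{tabular}{lccc}
\hline\hline
Network & $m(\theta)$ & $\alpha$ & $H$\\
\hline
$U_g$ & $f/(e^\theta-1)$ & $\ln(f+1)$ & $(f+1)\ln(f+1)/f$\\
Dendron, Galton--Watson tree & $be^{-\theta}$ & $\ln b$ & $\ln b$\\
Random recursive tree, $w_k=1$ & $1/\theta$ & $1$ & $1$\\
Preferential attachment, $w_k=k+a$, $a>0$ & $a/(\theta-1)$ & $a+1$ & $(a+1)/a$\\
Hyperbranched polymer, $w_k=b-k$, $b\ge2$ & $b/(\theta+1)$ & $b-1$ & $(b-1)/b$\\
\hline\hline
\end{tabular}
\end{table}

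\subsection{Growth properties}

Let $\C_r$ be the set of nodes born after time $r$ whose parents are born by time $r$, and put $W_r=\sum_{u\in\C_r}V_u$. This martingale converges almost surely to a limit $W$. Under (A2), $W>0$ almost surely on the event of \emph{survival}, $N_g\to\infty$~\cite{Ne81,Ga00}. Survival is certain if every node eventually has a child.

We use the following law of large numbers, due to Nerman (Theorem~5.4 and Sec.~7 of Ref.~\onlinecite{Ne81}) and, in the lattice case, to Gatzouras~\cite{Ga00}. Let $\psi(s)\ge0$, $s\ge0$, be determined by the whole growth process and be right-continuous with left limits. If (A1) holds and $\E\sup_s e^{-\theta s}\psi(s)<\infty$, then almost surely
\begin{equation}\label{LLN}
\lim_{r\to\infty}e^{-\alpha r}\sum_{u:\,S_u\le r}\psi_u(r-S_u)
=\frac W\beta\int_{s\ge0}e^{-\alpha s}\,\E\psi(s)\,\ell(ds).
\end{equation}
The choice $\psi=1$ gives
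\begin{equation}\label{X}
e^{-\alpha g}N_g\to X=\ell_0W/\beta .
\end{equation}

We also need a moment bound for $Z=\sup_g e^{-\alpha g}N_g$. Number the nodes $u_1,u_2,\ldots$ in order of birth, breaking ties by a fixed rule. Since $u_k$ is determined by the age lists of the earlier nodes, the lists in this order are independent and identically distributed. If growth stops, we append further independent lists with weight zero. Then
\[
R_n=1+\sum_{k\le n}V_{u_k}(B_{u_k}-1)
\]
is a martingale, and $W_g=R_{N_g}$. The von Bahr--Esseen inequality~\cite{BaEs65} gives
\[
\E|R_n-1|^p\le2\,\E|B-1|^p\sum_{j\ge0}m(p\alpha)^j<\infty .
\]
By Doob's inequality, $R^*=\sup_nR_n$ has a finite $p$th moment, and $\E W=1$.

The mean total number of children exceeds $m(\alpha)=1$. We may therefore choose $c$ such that the number $\eta$ of children born by age $c$ has mean $1+2\delta$ with $\delta>0$. The variable $J=\sup_{n\ge0}\sum_{k\le n}(1+\delta-\eta_{u_k})$ has an exponential tail, because it is the maximum of a random walk with negative drift and steps bounded above. The nodes of $\T_g$ have at least $(1+\delta)N_g-J$ children born by time $g+c$. Fewer than $N_g$ of these belong to $\T_g$, and the others belong to $\C_g$. Hence $\delta N_g-J\le e^{\alpha(g+c)}W_g$, so that $Z\le(e^{\alpha c}R^*+J)/\delta$. We conclude that
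\begin{equation}\label{Z}
\E Z^p<\infty,\qquad \E X=\ell_0/\beta .
\end{equation}

\section{Laplacian eigenvalues}

We begin with exact relations for an arbitrary tree. We then treat, in turn, the lowest eigenvalues of $\T_g$, the whole low-frequency range, and the special case $U_g$.

\subsection{Exact relations for an arbitrary tree}

Let $\T$ be a rooted tree with $N$ nodes and Laplacian matrix $\mathbf L$. Let $\T^u$ be the subtree formed by $u$ and its descendants, and let $n_u$ be its size. Tying the root to a fixed wall by one more spring gives the anchored Laplacian $\mathbf L^{\rm a}=\mathbf L+e_oe_o^\top$.

Let $\mathbf P$ be the matrix whose $u$th column is the indicator vector of $\T^u$. If $x=\mathbf Pz$, then $z_o=x_o$, and every other $z_u$ is the difference of $x$ across the edge joining $u$ to its parent. Thus $x^\top\mathbf L^{\rm a}x=|z|^2$ and $(\mathbf L^{\rm a})^{-1}=\mathbf P\mathbf P^\top$. The reciprocal eigenvalues of $\mathbf L^{\rm a}$ are therefore the eigenvalues of
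\begin{equation}\label{M}
\M=\mathbf P^\top\mathbf P,\qquad M_{uv}=|\T^u\cap\T^v| .
\end{equation}
The matrices $\mathbf P\mathbf P^\top$ and $\M$ are known as the bottleneck and neckbottle matrices~\cite{KiNeSh96,Ci22}.

For the free tree, we parametrize the vectors $x$ with zero sum by their edge differences $(z_u)_{u\ne o}$. Then $x^\top\mathbf Lx=\sum_{u\ne o}z_u^2$ and $|x|^2=z^\top\widetilde\M z$, where
\begin{equation}\label{Mfree}
\widetilde\M=\M-\M e_oe_o^\top\M/M_{oo}.
\end{equation}
The row and column of $\widetilde\M$ at $o$ vanish. Hence the nonzero eigenvalues of $\mathbf L$ are the reciprocals of those of $\widetilde\M$.

For $\lambda>0$, let $D(\T;\lambda)$ be the number of eigenvalues of $\mathbf L^{\rm a}$ not exceeding $\lambda$. By rank-one interlacing, the number of eigenvalues of $\mathbf L$ in $(0,\lambda]$ is $D$ or $D-1$. Deleting the row and column of the root from $\mathbf L^{\rm a}$ leaves the direct sum of the anchored Laplacians of the branches $\T^i$. Cauchy's interlacing theorem therefore gives
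\begin{equation}\label{chi}
\chi(\T;\lambda):=D(\T;\lambda)-\sum_iD(\T^i;\lambda)\in\{0,1\},\qquad
D(\T;\lambda)=\sum_u\chi(\T^u;\lambda).
\end{equation}
Such node-by-node counting is also the basis of Refs.~\onlinecite{JaTr11,DaWa24}.

Next, $\int_0^\infty D(\T;\lambda)\lambda^{-2}d\lambda=\operatorname{tr}\M=\sum_un_u$. Subtracting the same identity for each branch leaves only the term $n_o=N$. This yields the sum rule
\begin{equation}\label{sum}
\int_0^\infty\chi(\T;\lambda)\,\frac{d\lambda}{\lambda^2}=N .
\end{equation}
It is a trace formula of the type introduced by Krein, with $\chi$ as the spectral shift function. Although $\chi$ depends on the details of the tree, its integral depends only on the size.

Finally, let $\|\cdot\|_p$ be the Schatten norm, that is, the $\ell^p$ norm of the singular values. For a set $\mathcal A$ of nodes, the principal submatrix $\M_{\mathcal A}$ has the same nonzero eigenvalues as $\sum_{u\in\mathcal A}\mathbf 1_{\T^u}\mathbf 1_{\T^u}^\top$. Subtrees rooted at the same depth are disjoint, so the terms with $|u|=j$ form a matrix whose nonzero eigenvalues are the $n_u$. The triangle inequality gives
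\begin{equation}\label{schatten}
\|\M_{\mathcal A}\|_p\le\sum_{j\ge0}\Big(\sum_{u\in\mathcal A,\ |u|=j}n_u^p\Big)^{1/p}.
\end{equation}

\subsection{The lowest eigenvalues}\label{sec:low}

Regard $\M_g=e^{-\alpha g}\M(\T_g)$ as an operator on the square-summable functions on all nodes ever born, with zero entries at nodes not yet born. In $\T_g$ we have $e^{-\alpha g}n_u\le V_uZ_u$, and Eq.~(\ref{X}) gives $e^{-\alpha g}n_u\to V_uX_u$. Define
\[
Q=\sum_{j\ge0}\Big(\sum_{|u|=j}V_u^pZ_u^p\Big)^{1/p}.
\]
By Eq.~(\ref{schatten}), $\|\M_g\|_p\le Q$ for all $g$. By Minkowski's inequality and Eq.~(\ref{Z}),
\[
(\E Q^p)^{1/p}\le(\E Z^p)^{1/p}\sum_{j\ge0}m(p\alpha)^{j/p}<\infty .
\]

Take a finite set $\mathcal A$ of nodes, and let $Q'$ be the sum defining $Q$ restricted to $u\notin\mathcal A$. The block of $\M_g$ outside $\mathcal A$ has operator norm at most $Q'$. Since $\M_g$ is positive semidefinite, its off-diagonal blocks have norm at most $(QQ')^{1/2}$. These bounds do not depend on $g$, and they tend to zero as $\mathcal A$ exhausts the nodes. The finite block on $\mathcal A$ converges entry by entry. Hence, almost surely, $\M_g$ converges in operator norm to a compact operator $\M_\infty\ge0$:
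\begin{equation}\label{Delta}
\Delta_a:=\sup_{g\ge a}\|\M_g-\M_\infty\|\to0\qquad(a\to\infty).
\end{equation}
The $(u,v)$ entry of $\M_\infty$ is $V_vX_v$ when $v$ is $u$ or a descendant of $u$. It is zero when neither node descends from the other.

On survival, $(\M_\infty)_{oo}=X>0$, so the expression~(\ref{Mfree}) also converges in norm after multiplication by $e^{-\alpha g}$. Let $\widetilde\M_\infty$ be its limit and $\tau_1\ge\tau_2\ge\cdots$ the eigenvalues of this limit. Equation~(\ref{Dinf}) below shows that $\M_\infty$ has infinite rank, so every $\tau_k$ is positive. Writing $0=\lambda_1^g<\lambda_2^g\le\cdots$ for the Laplacian eigenvalues of $\T_g$, we obtain the first result.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (A1) and (A2). Almost surely on survival, for every $k\ge1$,}
\begin{equation}\label{edge}
\lim_{g\to\infty}N_g\lambda_{k+1}^g=\Lambda_k:=X/\tau_k\in(0,\infty).
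\end{equation}

\subsection{Counting function of the limit operator}

For $g\le\infty$, let $D_g(y)$ be the number of eigenvalues of $\M_g$ that are at least $1/y$. This function is nondecreasing and right-continuous, and $D_g(y)=D(\T_g;ye^{-\alpha g})$ for finite $g$. The bound $\|\M_g\|_p\le Q$ passes to the limit, so for all $g\le\infty$,
\begin{equation}\label{dom}
D_g(y)\le(yQ)^p,\qquad D_g(y)=0\quad\text{if }yQ<1 .
\end{equation}
Define
\begin{equation}\label{chiinf}
\chi_\infty(y)=D_\infty(y)-\sum_iD_{\infty,i}(yV_i).
\end{equation}
Only finitely many children contribute for bounded $y$, because $\sum_i(V_iQ_i)^p<\infty$. The same holds, uniformly in $g$, in the identity
\[
\chi(\T_g;ye^{-\alpha g})=D_g(y)-\sum_{i:\,S_i\le g}D_{g-S_i,i}(yV_i).
\]
By Eq.~(\ref{Delta}), this quantity converges to $\chi_\infty(y)$ for all but countably many $y$. Right-continuity then gives $\chi_\infty(y)\in\{0,1\}$ for every $y$. All these functions vanish for $y<1/Q$, so dominated convergence in Eq.~(\ref{sum}) gives
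\begin{equation}\label{suminf}
\int_0^\infty\chi_\infty(y)\,\frac{dy}{y^2}=X .
\end{equation}

Applying Eq.~(\ref{chiinf}) at every node of $\T_r$ yields
\begin{equation}\label{cut}
D_\infty(y)=\sum_{u:\,S_u\le r}\chi_{\infty,u}(yV_u)+\sum_{u\in\C_r}D_{\infty,u}(yV_u).
\end{equation}
Fix $\lambda>0$ and take $y=\lambda e^{\alpha r}$. The right-hand side is then the sum in Eq.~(\ref{LLN}) for
\[
\psi(s)=\chi_\infty(\lambda e^{\alpha s})+\sum_{i:\,S_i>s}D_{\infty,i}\big(\lambda e^{\alpha(s-S_i)}\big).
\]
This process is right-continuous with left limits. Moreover,
\begin{equation}\label{major}
\sum_{i:\,S_i>s}e^{-p\alpha(S_i-s)}Q_i^p\le e^{\theta s}\sum_ie^{-\theta S_i}Q_i^p ,
\end{equation}
and the last sum has mean $m(\theta)\E Q^p<\infty$. Together with Eq.~(\ref{dom}), this shows that Eq.~(\ref{LLN}) applies.

To evaluate the limit, put $z(s)=e^{-\alpha s}\E D_\infty(\lambda e^{\alpha s})$ and $h(s)=e^{-\alpha s}\E\chi_\infty(\lambda e^{\alpha s})$. Equation~(\ref{chiinf}) gives $h(s)=z(s)-\E\sum_iV_iz(s-S_i)$. Since $p>1$, Eq.~(\ref{dom}) shows that $z$ is integrable over $s<0$. Using $\E\sum_iV_i=1$, we find
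\[
\int_{s<0}h(s)\,\ell(ds)=\E\sum_iV_i\int_{0\le s<S_i}z(s-S_i)\,\ell(ds).
\]
The right-hand side is exactly the contribution of the second term of $\psi$ to the integral in Eq.~(\ref{LLN}). The first term contributes $\int_{s\ge0}h\,d\ell$. Therefore, almost surely,
\begin{equation}\label{Phi}
e^{-\alpha r}D_\infty(\lambda e^{\alpha r})\to X\Phi(\lambda),\qquad
\Phi(\lambda)=\frac1{\ell_0}\int_{-\infty}^\infty e^{-\alpha s}\,\E\chi_\infty(\lambda e^{\alpha s})\,\ell(ds).
\end{equation}

The deterministic function $\Phi$ is nondecreasing, being a limit of nondecreasing functions. It satisfies $\Phi(\lambda e^{\alpha s})=e^{\alpha s}\Phi(\lambda)$ for all real $s$ in the nonlattice case, and for integer $s$ in the lattice case. The sum rule now fixes its amplitude. Substituting $y=\lambda e^{\alpha s}$ and using Eqs.~(\ref{suminf}) and~(\ref{Z}), we obtain
\begin{eqnarray}
\Phi(\lambda)&=&\lambda\,\frac{\E X}{\alpha\ell_0}=\frac\lambda H\qquad\text{(nonlattice)},\label{nonl}\\
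\frac1\alpha\int_1^{e^\alpha}\frac{\Phi(\lambda)}{\lambda}\,\frac{d\lambda}{\lambda}&=&\frac{\E X}{\alpha\ell_0}=\frac1H\qquad\text{(lattice)}.\label{latt}
\end{eqnarray}
In either case, $c_1\lambda\le\Phi(\lambda)\le c_2\lambda$ for some positive constants $c_1$ and $c_2$.

In the lattice case $\Phi$ may have jumps, so we introduce $\Phi_\varepsilon^\pm(\lambda)=(1\pm\varepsilon)\Phi((1\pm\varepsilon)\lambda)$ for $0<\varepsilon<1$. Equation~(\ref{Phi}) holds simultaneously for all rational $\lambda$. Every large $y$ lies between $\lambda'e^{\alpha r}$ and $\lambda''e^{\alpha r}$, where $r$ is an integer and $\lambda',\lambda''$ are neighbors in a fixed finite rational grid with $\lambda''/\lambda'\le1+\varepsilon$. Monotonicity therefore gives, almost surely on survival and for all large $y$,
\begin{equation}\label{Dinf}
X\Phi_\varepsilon^-(y)\le D_\infty(y)\le X\Phi_\varepsilon^+(y).
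\end{equation}

\subsection{The low-frequency law for finite networks}

We now transfer Eq.~(\ref{Dinf}) to $\T_g$, uniformly over the window
\begin{equation}\label{window}
A/N_g\le\lambda\le1/A .
\end{equation}
Fix a rational $\varepsilon\in(0,1)$ and positive integers $k$ and $a$. Put $y=\lambda e^{\alpha g}$, and define the integer $r$ by $e^{\alpha(r+k-1)}<y\le e^{\alpha(r+k)}$. In the window, $y\ge A/Z$ and $g-r\ge\alpha^{-1}\ln A$. Thus $r$ and $g-r$ tend to infinity uniformly as $A\to\infty$, and we may suppose that $r\ge0$ and $g\ge r+2a$.

By Eq.~(\ref{chi}),
\begin{equation}\label{cutg}
D_g(y)=\sum_{u:\,S_u\le r}\chi(\T_g^u;\lambda)+\sum_{u\in\C_r:\,S_u\le g}D_{g-S_u,u}(y_u),\qquad y_u=yV_u .
\end{equation}
For $u\in\C_r$ we have $y_u\le e^{\alpha k}e^{-\alpha(S_u-r)}\le e^{\alpha k}$. Call such a node \emph{good} if $S_u\le r+a$ and $\Delta_{a,u}\le\varepsilon e^{-\alpha k}/2$, and \emph{bad} otherwise.

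For a good node, $g-S_u\ge a$. Corresponding eigenvalues of $\M_{g-S_u,u}$ and $\M_{\infty,u}$ then differ by at most $\varepsilon/(2y_u)$, so
\[
D_{\infty,u}((1-\varepsilon)y_u)\le D_{g-S_u,u}(y_u)\le D_{\infty,u}((1+\varepsilon)y_u).
\]
For a bad node, Eq.~(\ref{dom}) bounds each of the first two counts by $e^{p\alpha k}e^{-p\alpha(S_u-r)}Q_u^p$. The first sums in Eqs.~(\ref{cut}) and~(\ref{cutg}) both lie between $0$ and $N_r$. Comparing these two equations gives
\begin{equation}\label{compare}
D_\infty((1-\varepsilon)y)-\mathcal E\le D_g(y)\le D_\infty((1+\varepsilon)y)+\mathcal E,
\end{equation}
where
\[
\mathcal E=N_r+e^{p\alpha k}\sum_{u\in\C_r\ {\rm bad}}e^{-p\alpha(S_u-r)}Q_u^p .
\]

The sum over bad nodes is the sum in Eq.~(\ref{LLN}) for
\[
\psi(s)=\sum_{i:\,S_i>s}e^{-p\alpha(S_i-s)}Q_i^p\;
\mathbf 1\{S_i>s+a\ \text{or}\ \Delta_{a,i}>\varepsilon e^{-\alpha k}/2\}.
\]
By Eq.~(\ref{major}), this series converges locally uniformly and satisfies the hypotheses of Eq.~(\ref{LLN}). Hence $e^{-\alpha r}$ times the sum over bad nodes converges almost surely to $W\gamma_a$, with $\gamma_a$ deterministic. Equation~(\ref{Delta}) and dominated convergence give $\gamma_a\to0$ as $a\to\infty$, for fixed $k$ and $\varepsilon$. Consequently,
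\[
\limsup_{r\to\infty}\ \mathcal E/y\le e^{-\alpha(k-1)}\big(X+e^{p\alpha k}W\gamma_a\big).
\]
This holds simultaneously for the countably many choices of $\varepsilon$, $k$ and $a$. On survival, choosing first $k$ and then $a$ large makes the bound smaller than $\varepsilon c_1X$.

We now insert Eq.~(\ref{Dinf}) into Eq.~(\ref{compare}) and divide by $N_g\sim Xe^{\alpha g}$, noting that the window forces $N_g\ge A^2$. We use $\Phi(y)=e^{\alpha g}\Phi(\lambda)$, $\Phi(\lambda)\ge c_1\lambda$ and $|N_g\rho_g(\lambda)-D_g(y)|\le1$. Since $\varepsilon$ is arbitrary, we arrive at the main result.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (A1) and (A2). Almost surely on survival, for every $\varepsilon\in(0,1)$ there is a finite random $A$ such that}
\begin{equation}\label{main}
(1-\varepsilon)\,\Phi((1-\varepsilon)\lambda)\le\rho_g(\lambda)\le(1+\varepsilon)\,\Phi((1+\varepsilon)\lambda)
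\end{equation}
\emph{for all $g$ and all $\lambda\in[A/N_g,1/A]$. In the nonlattice case, $\Phi(\lambda)=\lambda/H$. In the lattice case, $\Phi(\lambda)/\lambda$ is a positive periodic function of $\ln\lambda$, with period $\alpha$ and mean $1/H$.}
\medskip

Thus $d_s=2$ for the whole class. In the nonlattice case, taking $\lambda=y/N_g$ shows that the limits in Theorem~1 satisfy $\Lambda_k\sim Hk$ as $k\to\infty$.

For fixed $\lambda>0$, Eqs.~(\ref{LLN}) and~(\ref{chi}) give the limiting distribution
\begin{equation}\label{ids}
\rho(\lambda)=\lim_{g\to\infty}\rho_g(\lambda)=\frac1{\ell_0}\int_{s\ge0}e^{-\alpha s}\,\E\chi(\T_s;\lambda)\,\ell(ds).
\end{equation}
It also obeys Eq.~(\ref{main}) for small $\lambda$.

For the applications we need bounds outside the window. On survival, $e^{\alpha g}/N_g$ is bounded, and $N_g\rho_g(\lambda)\le D_g(\lambda e^{\alpha g})$. We use Eq.~(\ref{dom}) below the window, Eq.~(\ref{main}) inside it, and $\rho_g\le1$ above it. This gives random constants $0<c,C<\infty$ such that, for all $g$ and $\lambda$,
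\begin{equation}\label{global}
\rho_g(\lambda)\le C\lambda,\qquad \rho_g(\lambda)=0\quad\text{if }\lambda<c/N_g .
\end{equation}

\subsection{The recursive small-world networks}\label{sec:U}

For $U_g$ the function $\Phi$ can be found explicitly. Put $b=f+1$ and $\varphi(\lambda)=\lambda-f-f/(\lambda-1)$, and let $r_1$ and $r_2$ be the increasing inverse branches of $\varphi$. They map $[0,\infty)$ into $[0,1)$ and $[b,\infty)$, respectively. According to Ref.~\onlinecite{LiZh13}, the spectrum of $U_g$ consists of $(f-1)b^{g-1}$ eigenvalues equal to $1$, together with the images of the spectrum of $U_{g-1}$ under $r_1$ and $r_2$.

The number of eigenvalues of $U_g$ not exceeding $\lambda$ is therefore the number for $U_{g-1}$ at $\varphi(\lambda)$, plus $fb^{g-1}$ if $\lambda\ge1$. Here we set $\varphi(1)=-\infty$. Iterating, and stopping the orbit once it becomes negative, we obtain
\begin{equation}\label{digits}
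\rho(\lambda)=f\sum_{j\ge0}b^{-j-1}\,\mathbf 1\{\varphi^{\circ j}(\lambda)\ge1\}.
\end{equation}
In particular, $\rho(r_1(\lambda))=\rho(\lambda)/b$.

The branch $r_1$ is analytic, with $r_1(\lambda)\le\lambda/b$ and $r_1'(0)=1/b$. By Koenigs' linearization theorem, $\kappa(\lambda)=\lim_kb^kr_1^{\circ k}(\lambda)$ exists, is continuous and strictly increasing, and satisfies $\kappa(\lambda)\sim\lambda$ at zero. Apply Eq.~(\ref{main}) to $\rho$ at $r_1^{\circ k}(\lambda)$, multiply by $b^k$, and let $k\to\infty$. The result is
\begin{equation}\label{PhiU}
\Phi(\kappa(\lambda))=\rho(\lambda)
\end{equation}
whenever $\Phi$ is continuous at $\kappa(\lambda)$. With the scaling relation for $\Phi$, this determines $\Phi$ apart from its values at jumps.

Equation~(\ref{digits}) gives $\rho=f/b$ on $[1,b)$, so $\Phi$ is constant on $(\kappa(1),\kappa(b))$. The periodic function $\Phi(\lambda)/\lambda$ is therefore not constant, and the lattice alternative in Theorem~2 does occur.

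\subsection{Sums over the spectrum}

The dynamical quantities below reduce to two types of sums. From now on, all statements hold almost surely on survival, and we write $N=N_g$ and $\lambda_i=\lambda_i^g$.

For the first type, let $q$ be $q_1(x)=e^{-x}$ or $q_2(x)=1/(1+x^2)$. By Eq.~(\ref{global}),
\begin{equation}\label{qsum}
\frac1N\sum_{i\ge2}q(\lambda_i/w)=\int_0^\infty\rho_g(wx)\,|q'(x)|\,dx=O(w)
\end{equation}
uniformly in $g$ and $w>0$. Suppose that $w\to0$ and $wN\to\infty$. Equation~(\ref{main}) then applies on every compact range of $x>0$, and Eq.~(\ref{global}) controls the tails. A change of variables gives
\[
\int_0^\infty\Phi_\varepsilon^\pm(wx)\,|q'(x)|\,dx=\int_0^\infty\Phi(wx)\,\Big|q'\Big(\frac{x}{1\pm\varepsilon}\Big)\Big|\,dx .
\]
Since $\Phi(\lambda)\le c_2\lambda$, the difference between these two integrals, divided by $w$, tends to zero with $\varepsilon$ uniformly in $w$. Hence
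\begin{equation}\label{Psi}
\frac1N\sum_{i\ge2}q(\lambda_i/w)\sim\Psi_q(w):=\int_0^\infty\Phi(wx)\,|q'(x)|\,dx .
\end{equation}

In the nonlattice case, $\Psi_{q_1}(w)=w/H$ and $\Psi_{q_2}(w)=\pi w/(2H)$. In the lattice case, $\Psi_q(w)/w$ is periodic in $\ln w$, with means $1/H$ and $\pi/(2H)$, respectively. Its Fourier coefficient at frequency $\xi$ is that of $\Phi(\lambda)/\lambda$ multiplied by $\int_0^\infty x^{1+{\rm i}\xi}|q'(x)|\,dx$. This factor equals $\Gamma(2+{\rm i}\xi)$ for $q_1$ and $\pi(1+{\rm i}\xi)/[2\cosh(\pi\xi/2)]$ for $q_2$, and it never vanishes. By Sec.~\ref{sec:U}, both amplitudes therefore oscillate for $U_g$.

The second type of sum is
\[
K_g(w)=\frac1N\sum_{\lambda_i>w}\frac1{\lambda_i}=\int_w^\infty\rho_g(\lambda)\,\frac{d\lambda}{\lambda^2}-\frac{\rho_g(w)}{w},
\]
where the last term is bounded, and is absent for $w=0$. For fixed $A$, Eq.~(\ref{global}) and $\rho_g\le1$ show that the range outside the window~(\ref{window}) contributes $O(1)$. Inside the window we integrate Eq.~(\ref{main}) using Eq.~(\ref{nonl}) or~(\ref{latt}). In both the lattice and nonlattice cases, the result is
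\begin{equation}\label{K}
K_g(w)\sim\frac1H\ln\min(1/w,N)\qquad\text{as }\min(1/w,N)\to\infty .
\end{equation}

\section{Trapping process}

Let $F_g$ be the mean first-passage time of a simple random walk, averaged over the starting node and the position of the trap. The relation between commute times and effective resistances~\cite{ChRa89} gives $F_g=2(N-1)K_g(0)$. Thus
\begin{equation}\label{trap}
F_g\sim\frac2H\,N\ln N .
\end{equation}
For $U_g$, Table~\ref{tab} turns the prefactor into $2f/[(f+1)\ln(f+1)]$, in agreement with Ref.~\onlinecite{LiZh13}.

Since $F_g$ can also be computed from distances alone, Eq.~(\ref{trap}) serves mainly as a check on the amplitude. It is consistent with the known typical depth $(\ln N)/H$ in random split trees~\cite{De99}. The quantities in the next two sections depend on the distribution of the eigenvalues.

\section{Generalized Gaussian structures and relaxation patterns}

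\subsection{Brief introduction to GGS}

A GGS consists of beads with friction constant $\zeta$, joined by identical harmonic springs with bond rate constant $\sigma$. Under a constant force $F$ applied to one bead, the displacement averaged over the choice of bead is~\cite{GuBl05}
\[
\langle Y(t)\rangle=\frac{Ft}{N\zeta}+\frac{F}{\sigma N\zeta}\sum_{i\ge2}\frac{1-e^{-\sigma\lambda_it}}{\lambda_i}.
\]
With $w=\omega/(2\sigma)$ and monomer density $\nu$, the storage and loss moduli are
\[
G'(\omega)=\frac{\nu k_BT}{N}\sum_{i\ge2}\frac{w^2}{w^2+\lambda_i^2},\qquad
G''(\omega)=\frac{\nu k_BT}{N}\sum_{i\ge2}\frac{w\lambda_i}{w^2+\lambda_i^2}.
\]

\subsection{Relaxation patterns}

For $\lambda,w>0$, considering $\lambda\le w$ and $\lambda>w$ separately gives
\[
\Big|\frac{1-e^{-\lambda/w}}{\lambda}-\frac{\mathbf 1\{\lambda>w\}}{\lambda}\Big|\le\frac ew\,q_1(\lambda/w),\qquad
\Big|\frac{\lambda}{w^2+\lambda^2}-\frac{\mathbf 1\{\lambda>w\}}{\lambda}\Big|\le\frac1w\,q_2(\lambda/w).
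\]
By Eq.~(\ref{qsum}), both errors are $O(1)$ after averaging over the nonzero eigenvalues. Equation~(\ref{K}) therefore yields
\begin{eqnarray}
\langle Y(t)\rangle-\frac{Ft}{N\zeta}&\sim&\frac{F}{\sigma\zeta H}\ln\min(\sigma t,N),\label{Y}\\
G''(\omega)&\sim&\frac{\nu k_BT\,\omega}{2\sigma H}\ln\min(2\sigma/\omega,N),\label{G2}
\end{eqnarray}
whenever the respective minimum tends to infinity. For $1/N\ll\omega/\sigma\ll1$, Eq.~(\ref{Psi}) gives $G'(\omega)\sim\nu k_BT\,\Psi_{q_2}(\omega/2\sigma)$. In the nonlattice case this reads
\begin{equation}\label{G1}
G'(\omega)\sim\frac{\pi\nu k_BT}{4\sigma H}\,\omega .
\end{equation}
In the lattice case, the right-hand side is multiplied by a log-periodic function of mean one.

These formulas explain why $G'$ showed exponent $1$ in Ref.~\onlinecite{LiZh13} while $G''$ showed no pure power law. They also show that the exponent $0.2$ read off there for $\langle Y(t)\rangle$ is a finite-size slope and not an asymptotic exponent. A logarithmic displacement was observed in plots for comb-of-comb networks~\cite{LiLi16}. Equation~(\ref{Y}) proves that form, with its coefficient, for the present class.

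\section{Fluorescence depolarization}

Suppose that an excitation hops between neighboring chromophores at rate $\tilde k$. Apart from radiative decay, the probability of finding it at its initial site, averaged over that site, is $\langle P(t)\rangle=N^{-1}\sum_{i\ge1}e^{-\tilde k\lambda_it}$~\cite{LiZh13}.

For $1\ll\tilde kt\ll N$, the zero mode is negligible, and Eq.~(\ref{Psi}) gives $\langle P(t)\rangle\sim\Psi_{q_1}(1/\tilde kt)$. In the nonlattice case,
\begin{equation}\label{P}
\langle P(t)\rangle\sim\frac1{H\tilde kt}.
\end{equation}
In the lattice case there is again a log-periodic factor of mean one, which is not constant for $U_g$.

The crossover to equilibrium follows from Theorem~1. Equation~(\ref{global}) gives $N\lambda_{k+1}\ge k/C$, so dominated convergence shows that, for every $x>0$,
\begin{equation}
N\big\langle P(xN/\tilde k)\big\rangle\to1+\sum_{k\ge1}e^{-x\Lambda_k}.
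\end{equation}

\section{Conclusions}

We have determined the low-frequency Laplacian spectrum of treelike networks grown by any branching rule satisfying (A1) and (A2). The lowest eigenvalues converge almost surely on the scale $1/N$. Above that scale, the spectral dimension is $2$ and the amplitude is the reciprocal of the entropy $H$, with a log-periodic modulation allowed for lattice rules. The recursive networks $U_g$ are one such case, and for them the modulation is explicit. The same constant $H$ fixes the leading behavior of trapping, mechanical relaxation and depolarization. We have not obtained rates of convergence or closed forms for the distributions of the $\Lambda_k$, and we do not claim that (A2) is the weakest possible moment condition.

\end{document}
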